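\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}

\title{Rearrangement Inequalities for Trees\\ with Given Degree Sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Among trees with a given degree sequence, the greedy tree or the alternating greedy tree is extremal for many invariants. We show that both can be reached from any such tree by a form of polarization that changes the tree itself. This gives an inequality of Brascamp--Lieb--Luttinger type in which the greedy tree plays the role of the ball. It also shows that the greedy tree minimizes every Laplacian coefficient, which solves a problem of Jin, Yeh and Zhang, and that it has the most chains of subtrees of any prescribed orders. The alternating greedy tree is shown to have the fewest matchings and the most independent sets of every size. All of these inequalities extend to majorized degree sequences.
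\end{abstract}

\section{Introduction}

Throughout, $T$ is a finite tree with $n\ge3$ vertices, vertex set $V(T)$ and edge set $E(T)$. We write $d(v)$ for the degree of $v$ and $\dist$ for distance. In a rooted tree, $v^-$ is the parent of $v$, and $T(v)$ is the subtree formed by $v$ and its descendants. The numbers of matchings with $k$ edges and of independent sets with $k$ vertices are $m(T,k)$ and $i(T,k)$. If $L(T)$ is the Laplacian matrix, the \emph{Laplacian coefficients} $c_k(T)$ are defined by
\[
\det(\lambda I-L(T))=\sum_{k=0}^n(-1)^kc_k(T)\lambda^{n-k}.
\]

Zhang, Zhang, Gray and Wang \cite{ZZGW} proved that the greedy tree has the most subtrees among trees with a given degree sequence. They pointed out that the same tree minimizes the Wiener index \cite{Wang,ZXXP}. It also maximizes the spectral radius \cite{BL}, the Laplacian spectral radius \cite{Zhang}, the spectral moments \cite{AW} and the number of subtrees of each order \cite{AWW}, and it is extremal for the sum of any monotone function of the distances \cite{SWW,WWZ}. A second tree, the alternating greedy tree, minimizes the energy and the total number of matchings, and maximizes the total number of independent sets \cite{And}. See \cite{HW1,HW2} for the earlier case of bounded degree.

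Andriantiana, Razanajatovo Misanantenaina and Wagner \cite{ARW} asked what makes these two trees extremal so often. Their answer, the most general one we know, treats invariants whose extremal trees have their branches sorted by a recursively defined real number. This approach shows that, for each $x>0$, the greedy tree minimizes $\sum_kc_k(T)x^k$ \cite{ARW,JYZ} and the alternating greedy tree minimizes $\sum_km(T,k)x^k$ \cite{And}. Such statements do not compare individual coefficients.

Individual coefficients are the subject of Mohar's order \cite{Mohar}, in which $T_1$ lies below $T_2$ if $c_k(T_1)\le c_k(T_2)$ for all $k$. The star and the path are its extreme elements \cite{Mohar,ZG}, and the single coefficient $c_{n-2}$ is the Wiener index. Jin, Yeh and Zhang posed the following problem.

\begin{problem}[\cite{JYZ}]\label{prob}
Determine the minimal elements, in Mohar's order, among trees with given order and maximum degree.
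\end{problem}

We give a geometric reason for the extremality of the two trees. We define two operations, the \emph{fold} and the \emph{alternating fold}. Folds lead from every tree to the greedy tree, and they sort any finite family of weight functions on the way. Alternating folds lead to the alternating greedy tree. This yields a rearrangement inequality for any number of points (Theorem~\ref{thmA}), the extremality of every coefficient of the Laplacian and matching polynomials (Theorem~\ref{thmB}), and an inequality for partition functions in which the sign of the interaction decides between the two trees (Theorem~\ref{thmC}). In particular, Problem~\ref{prob} is solved, and so is its analogue for every degree sequence.

The model for Theorem~\ref{thmA} is the inequality of Brascamp, Lieb and Luttinger \cite{BLL}. The fold is adapted from polarization, which was used on spheres by Baernstein and Taylor \cite{BT}, for multiple integrals by Burchard and Schmuckenschl\"ager \cite{BS}, and on the infinite regular tree by Pruss \cite{Pruss}. In those works the space is fixed and has many reflections. Here the tree need not have any symmetry, and it is rearranged together with the functions. The generalized tree shift of Csikv\'ari \cite{Csi} is a special fold. We also use two standard devices: the expansion in signs behind Griffiths' inequalities (see \cite{Gin}), and the decomposition of two superposed matchings into paths (see \cite{Kra}).

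Section 2 fixes notation and states the main theorems. Section 3 studies the effect of a single fold. Section 4 shows where repeated folds lead and proves the main theorems. Section 5 contains applications.

\section{Preliminaries}

Let $\pi=(d_0,\dots,d_{n-1})$ be the nonincreasing degree sequence of a tree, and let $\mathcal T_\pi$ be the set of trees with this degree sequence. The \emph{greedy tree} $T_\pi^*$ has vertices $v_0,\dots,v_{n-1}$ and root $v_0$. The children of $v_0$ are $v_1,\dots,v_{d_0}$, the next $d_1-1$ vertices are the children of $v_1$, the next $d_2-1$ are those of $v_2$, and so on. For $j\ge1$ let $e_j$ be the edge $v_jv_j^-$.

A \emph{point} of a tree is a vertex or an edge. We identify an edge with its midpoint, so the distance between two points is a multiple of $1/2$. A \emph{weight} on $T$ is a nonnegative function $g$ on its points. The \emph{rearrangement} $g^*$ is the weight on $T_\pi^*$ that lists the vertex values of $g$ in nonincreasing order along $v_0,v_1,\dots$, and the edge values of $g$ in nonincreasing order along $e_1,e_2,\dots$.

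For two tree degree sequences of length $n$, write $\tau\trianglelefteq\pi$ if each initial partial sum of $\tau$ is at most the corresponding sum of $\pi$. Let $\mathcal T_{\trianglelefteq\pi}$ be the union of all $\mathcal T_\tau$ with $\tau\trianglelefteq\pi$; it includes $\mathcal T_\pi$. We need three known facts.

\begin{proposition}[see \cite{MO}]\label{major}
If $\tau\trianglelefteq\pi$, then $\pi$ is reached from $\tau$ through nonincreasing sequences of positive integers, each step adding $1$ to one entry and subtracting $1$ from a later entry.
\end{proposition}

\begin{proposition}[\cite{ZG}]\label{subdiv}
Let $S(T)$ be obtained by subdividing each edge of $T$ once. Then $c_k(T)=m(S(T),k)$ for all $k$.
\end{proposition}

The \emph{alternating greedy tree} $M_\pi\in\mathcal T_\pi$ is constructed explicitly in \cite{And,ARW}; large and small degrees alternate in it. We use only the following characterization. For a rooted tree $R$ whose root has branches $R_1,\dots,R_k$, put
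\begin{equation}\label{rho}
\rho(R)=\frac1{1+\rho(R_1)+\dots+\rho(R_k)},
\end{equation}
so that $\rho=1$ for a single vertex. The main theorem of \cite{ARW} on decreasing recurrence rules, applied to $\rho$, reads as follows.

\begin{proposition}[\cite{ARW}]\label{exch}
Let $T\in\mathcal T_\pi$. For distinct vertices $x,y$, let $L_1,\dots,L_k$ be the components of $T-x$ not containing $y$, and $R_1,\dots,R_l$ the components of $T-y$ not containing $x$, rooted at the neighbors of $x$ and $y$. Suppose that for all $x\ne y$, either $k\ge l$ and $\rho(L_i)\ge\rho(R_j)$ for all $i,j$, or $k\le l$ and $\rho(L_i)\le\rho(R_j)$ for all $i,j$. Then $T\cong M_\pi$.
\end{proposition}

We now state the main results. Fix nonincreasing functions $K_{ij}:[0,\infty)\to[0,\infty)$ for $1\le i<j\le r$. For weights $g_1,\dots,g_r$ on $T$ put
\[
\Phi(T;g_1,\dots,g_r)=\sum_{p_1,\dots,p_r}\ \prod_{i=1}^r g_i(p_i)\prod_{i<j}K_{ij}\bigl(\dist(p_i,p_j)\bigr),
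\]
where each $p_i$ runs over all points of $T$.

\begin{theorem}\label{thmA}
For every $T\in\mathcal T_{\trianglelefteq\pi}$ and all weights $g_1,\dots,g_r$ on $T$,
\[
\Phi(T;g_1,\dots,g_r)\le\Phi(T_\pi^*;g_1^*,\dots,g_r^*).
\]
If $r\ge2$, all $g_i$ are positive on $V(T)$, all $K_{ij}$ are positive and $K_{12}$ is strictly decreasing, then equality implies $T\cong T_\pi^*$.
\end{theorem}

\begin{theorem}\label{thmB}
Let $T\in\mathcal T_{\trianglelefteq\pi}$.
\begin{enumerate}
\item[(i)] $c_k(T)\ge c_k(T_\pi^*)$ for every $k$. Equality holds for all $k$ only if $T\cong T_\pi^*$.
\item[(ii)] $m(T,k)\ge m(M_\pi,k)$ for every $k$. Equality holds for all $k$ only if $T\cong M_\pi$.
\end{enumerate}
\end{theorem}

An \emph{interaction} is a symmetric function $\psi:\{0,\dots,q\}^2\to[0,\infty)$ that is nondecreasing in each variable. It is \emph{attractive} if
\[
\psi(a,a')\psi(b,b')\ge\psi(a,b')\psi(b,a')\qquad\text{whenever }a\ge b\text{ and }a'\ge b',
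\]
and \emph{repulsive} if the reverse inequality always holds. For nonnegative integers $\nu=(\nu_0,\dots,\nu_q)$ with sum $n$, put
\[
Z_\psi(T,\nu)=\sum_\chi\ \prod_{uv\in E(T)}\psi(\chi(u),\chi(v)),
\]
where $\chi$ runs over the maps $V(T)\to\{0,\dots,q\}$ that take each value $a$ exactly $\nu_a$ times.

\begin{theorem}\label{thmC}
Let $T\in\mathcal T_{\trianglelefteq\pi}$. For every $\nu$ we have $Z_\psi(T,\nu)\le Z_\psi(T_\pi^*,\nu)$ if $\psi$ is attractive, and $Z_\psi(T,\nu)\le Z_\psi(M_\pi,\nu)$ if $\psi$ is repulsive.
\end{theorem}

\section{Some Observations}

Let $z$ be a point of $T$. Let $x_1,y_1$ be two distinct neighbors of $z$ if $z$ is a vertex, and the two ends of $z$ if $z$ is an edge. Let $X$ and $Y$ be the components of $T-z$ containing $x_1$ and $y_1$, rooted at these vertices.

A \emph{pairing with center $z$} is an isomorphism $\sigma$ from a subtree $C$ of $X$ containing $x_1$ onto a subtree of $Y$, such that $\sigma x_1=y_1$. It pairs the points of $C$ with those of $\sigma C$. If $z$ is a vertex, we also put $\sigma(zx_1)=zy_1$. Suppose that a vertex $u$ of $C\cup\sigma C$ has a child $c$ outside $C\cup\sigma C$. Then $T(c)$ together with the edge $uc$ is a \emph{free branch} at $u$, and $uc$ is its \emph{stem}. The vertex $u$ is not part of the free branch.

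The pairing is \emph{full at} $u\in V(C)$ if $u$ and $\sigma u$ do not both have free branches. It is \emph{full} if this holds for every $u$. A pairing that is not full at $u$ can be enlarged by pairing one more child of $u$ with one more child of $\sigma u$. Hence every pairing extends to a full one. In particular, for distinct vertices $x,y$ we may pair the two halves of the path between them and then extend. The result is a \emph{full pairing from $x$ to $y$}; it satisfies $\sigma x=y$.

\begin{definition}
Let $\sigma$ be a pairing, and put $h(u)=\dist(u,x_1)$ for $u\in V(C)$.

The \emph{fold} moves all free branches at $\sigma u$ to $u$, for every $u\in V(C)$. It turns a weight $g$ into the weight $g'$ given on paired points by
\[
g'(p)=\max\{g(p),g(\sigma p)\},\qquad g'(\sigma p)=\min\{g(p),g(\sigma p)\}.
\]
All other points, including those of the moved branches, keep their values.

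The \emph{alternating fold} gathers the free branches of $u$ and $\sigma u$ at $u$ if $h(u)$ is even, and at $\sigma u$ if $h(u)$ is odd.
\end{definition}

A fold permutes the vertex values of a weight among themselves, and likewise the edge values. Its effect on the degrees is as follows.

\begin{lemma}\label{deg}
Both statements below hold for folds and for alternating folds.
\begin{enumerate}
\item[(i)] The operation preserves the degree sequence if the pairing is full.
\item[(ii)] Finitely many operations turn any $T\in\mathcal T_{\trianglelefteq\pi}$ into a member of $\mathcal T_\pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apart from stems of free branches, $u$ and $\sigma u$ meet the same number of edges. If the pairing is full at $u$, their degrees are therefore kept or exchanged. Unpaired vertices keep their degrees. This proves (i).

For (ii), take distinct vertices with $d(x)\ge d(y)\ge2$. Pair the two halves of the path from $x$ to $y$, and pair $d(y)-2$ children of $x$ with children of $y$. Enlarge the pairing at vertices other than $x$ until it is full at each of them. Whether the free branches of $x$ and $y$ are gathered at $x$ or at $y$, the two degrees become $d(x)+1$ and $d(y)-1$. The other degrees are permuted. Now apply Proposition~\ref{major}.
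\end{proof}

To compare $T$ with its two folds, we place all three in one symmetric tree. Fix a pairing. Let $H$ be obtained from $C$ by attaching at each vertex $u$ the free branches of both $u$ and $\sigma u$. Let $U$ be obtained from $T$ by replacing $X$ and $Y$ with two copies $H^+$ and $H^-$ of $H$. If $z$ is a vertex, we also count the edge from the root to $z$ as an edge of $H$. Thus each point $p$ of $H$ has two copies in $U$, which we denote by $(p,+)$ and $(p,-)$. Let $W$ be the set of the remaining points of $U$; it contains $z$. Exchanging $H^+$ and $H^-$ is an automorphism of $U$ that fixes every point of $W$.

Give each free branch $B$ a sign $\eps_B=\pm1$. Let $T_\eps$ be the subtree of $U$ obtained by keeping only the copy of $B$ with sign $\eps_B$, for each $B$. Then $T_{-\eps}\cong T_\eps$, and:
\begin{itemize}
\item $T=T_\eps$, where $\eps_B=+1$ for the free branches in $X$ and $\eps_B=-1$ for those in $Y$;
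\item the fold of $T$ is $T_{\mathbf 1}$, where $\mathbf 1$ has all signs $+1$;
\item the alternating fold of $T$ is $T_\alpha$, where $\alpha_B=(-1)^{h(u)}$ if $B$ is attached to $u$ in $H$.
\end{itemize}
Below, $\eps$ always denotes the sign vector of $T$. We extend weights to $U$ by zero. For a weight $g_i$ on $T$ and a point $p$ of $H$, define $s_i(p)\ge0$ and $t_i(p)$ by
\begin{equation}\label{st}
g_i(p,\eta)=s_i(p)+t_i(p)\eta\qquad(\eta=\pm1).
\end{equation}
The folded weight is then $g_i'(p,\eta)=s_i(p)+|t_i(p)|\eta$. This holds on the paired points and on the free branches alike.

\begin{lemma}\label{twopoint}
For every pairing, $\Phi(T;g_1,\dots,g_r)\le\Phi(T_{\mathbf 1};g_1',\dots,g_r')$.

Suppose in addition that $r\ge2$, all $K_{ij}$ are positive, $K_{12}$ is strictly decreasing and $g_3,\dots,g_r$ are positive on $V(T)$. Then equality implies $t_1(p)t_2(q)\ge0$ for all points $p,q$ of $H$.
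\end{lemma}

\begin{proof}
Both sides are sums over $r$-tuples of points of $U$. Fix a set $J\subseteq\{1,\dots,r\}$, points $q_i$ of $H$ for $i\in J$, and points $p_i\in W$ for $i\notin J$. Consider the class of tuples with $p_i=(q_i,\eta_i)$ for $i\in J$, where $\eta\in\{\pm1\}^J$. These classes partition the tuples.

Within a class, the factors that involve an index outside $J$ are nonnegative constants, and they are the same on both sides. For $i,j\in J$ we have
\[
\dist\bigl((q_i,+),(q_j,+)\bigr)<\dist\bigl((q_i,+),z\bigr)+\dist\bigl(z,(q_j,+)\bigr)=\dist\bigl((q_i,+),(q_j,-)\bigr),
\]
because the paths from $z$ to two points of $H^+$ start in the same direction. Hence
\[
K_{ij}(\dist(p_i,p_j))=a_{ij}+b_{ij}\eta_i\eta_j\qquad\text{with }a_{ij},b_{ij}\ge0.
\]
Write $s_i=s_i(q_i)$ and $t_i=t_i(q_i)$. Up to the constant factor, the class contributes
\begin{equation}\label{poly}
\sum_{\eta}\ \prod_{i\in J}(s_i+t_i\eta_i)\prod_{i<j\text{ in }J}(a_{ij}+b_{ij}\eta_i\eta_j)
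\end{equation}
to the left side. Each monomial in the $\eta_i$ has sum $0$ or $2^{|J|}$. So \eqref{poly} is a polynomial in the $t_i$ with nonnegative coefficients. The fold replaces each $t_i$ by $|t_i|$, which decreases no term. This proves the inequality.

For the second statement take $J=\{1,\dots,r\}$, $q_1=p$, $q_2=q$ and $q_i=x_1$ for $i\ge3$. The coefficient of $t_1t_2$ in \eqref{poly} is positive, since $b_{12}$, all $a_{ij}$ and $s_3,\dots,s_r$ are positive. Equality therefore forces $t_1t_2=|t_1t_2|$.
\end{proof}

\begin{lemma}\label{match}
For every pairing and every $k$, $m(T,k)\ge m(T_\alpha,k)$. The inequality is strict for some $k$ unless $\eps=\pm\alpha$.
\end{lemma}

\begin{proof}
The \emph{trace} of a matching of $U$ records its edges in $W$ and, for each edge of $H$, the number of copies of that edge that it contains. Call this number the multiplicity. The trace determines the size of the matching.

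Fix the trace of some matching of $T_\alpha$. The multiplicities at a vertex of $H$ add up to at most $2$. So the edges of multiplicity $1$ form vertex-disjoint paths, which do not meet the edges of multiplicity $2$. A matching of $U$ with this trace amounts to a choice of sign for each edge of multiplicity $1$, such that the signs alternate along each path. No further condition arises at $z$. Indeed, if $z$ is a vertex, the number of chosen edges at $z$ does not depend on the signs. If $z$ is an edge of the matching, all multiplicities at $x_1$ are $0$.

Call an edge \emph{free} if it belongs to a free branch. A matching of $U$ lies in $T_\eps$ exactly when its edges in each free branch $B$ have sign $\eps_B$. Since the trace comes from $T_\alpha$, the multiplicities at a vertex of a free branch add up to at most $1$. Thus a free edge can only be an end edge of a path, and a free edge that is not a stem forms a path by itself.

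Suppose that a path has two free edges. They are then the stems of free branches $B,B'$ attached to vertices $u,u'$ of $C$, and the path has $\dist(u,u')+2$ edges. In an alternating choice of signs, the product of the signs of its end edges is
\begin{equation}\label{parity}
(-1)^{\dist(u,u')+1}=-\alpha_B\alpha_{B'}.
\end{equation}
This is impossible in $T_\alpha$. So every path has at most one free edge. A path with no free edge allows two choices of signs, and a path with one free edge allows exactly one, whatever the signs of the free branches are. Hence $T_\eps$ and $T_\alpha$ have equally many matchings with the given trace. Summing over the traces that occur in $T_\alpha$ proves the inequality.

If $\eps\ne\pm\alpha$, there are free branches with $\eps_B\eps_{B'}=-\alpha_B\alpha_{B'}$. Take the path in $H$ that begins with the stem of $B$ and ends with the stem of $B'$, and give it alternating signs starting with $\eps_B$. By \eqref{parity} this is a matching of $T_\eps$ whose trace does not occur in $T_\alpha$.
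\end{proof}

Subdivision turns a fold into an alternating fold. This accounts for the two different trees in Theorem~\ref{thmB}.

\begin{corollary}\label{lap}
For every pairing and every $k$, $c_k(T)\ge c_k(T_{\mathbf 1})$. The inequality is strict for some $k$ unless $\eps=\pm\mathbf 1$.
\end{corollary}

\begin{proof}
The vertices of $S(T)$ are the points of $T$, so $\sigma$ is also a pairing of $S(T)$ with center $z$. Its free branches are the subdivided free branches of $T$. They are all attached at vertices of $T$, and any two such vertices are at even distance in $S(T)$. The alternating sign vector for $S(T)$ is therefore constant, and the alternating fold of $S(T)$ is isomorphic to $S(T_{\mathbf 1})$. Apply Lemma~\ref{match} and Proposition~\ref{subdiv}.
\end{proof}

\begin{lemma}\label{spin}
For every pairing, $Z_\psi(T,\nu)\le Z_\psi(T_{\mathbf 1},\nu)$ if $\psi$ is attractive, and $Z_\psi(T,\nu)\le Z_\psi(T_\alpha,\nu)$ if $\psi$ is repulsive.
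\end{lemma}

\begin{proof}
Fix the values of $\chi$ on the vertices of $W$ and of the free branches. For each $u\in V(C)$, fix also the two values $a_u\ge b_u$ taken on the copies of $u$. These data determine $\nu$. The maps with these data are given by $\eta\in\{\pm1\}^{V(C)}$ through
\[
\chi(u,\eta_u)=a_u,\qquad \chi(u,-\eta_u)=b_u.
\]
Each map arises $2^j$ times, where $j$ is the number of $u$ with $a_u=b_u$.

The edges in $W$, the edges at $z$ (if $z$ is a vertex) and the edges of free branches other than stems together contribute a factor independent of $\eta$ and $\eps$. When $z$ is an edge, this uses the symmetry of $\psi$.

The two copies of an edge $uv$ of $C$ contribute $\psi(a_u,a_v)\psi(b_u,b_v)$ if $\eta_u=\eta_v$, and $\psi(a_u,b_v)\psi(b_u,a_v)$ otherwise. Write this as $P_{uv}+Q_{uv}\eta_u\eta_v$, with $P_{uv}\ge0$. Then $Q_{uv}\ge0$ in the attractive case and $Q_{uv}\le0$ in the repulsive case.

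Let the free branch $B$ be attached to $u=u(B)$, and let its root have value $c$. Its stem contributes $\psi(a_u,c)$ if $\eps_B=\eta_u$, and $\psi(b_u,c)$ otherwise. As $\psi$ is nondecreasing, this is $P_B+Q_B\eps_B\eta_u$ with $P_B,Q_B\ge0$.

So the maps with the given data contribute a nonnegative constant times
\[
\sum_\eta\ \prod_{uv\in E(C)}(P_{uv}+Q_{uv}\eta_u\eta_v)\prod_B(P_B+Q_B\eps_B\eta_{u(B)}),
\]
and the same formula holds for every sign vector in place of $\eps$. In the attractive case it is a polynomial in the $\eps_B$ with nonnegative coefficients, so it is largest at $\mathbf 1$. In the repulsive case replace $\eta_u$ by $(-1)^{h(u)}\eta_u$. This changes the sign of every $Q_{uv}$ and gives a polynomial in the products $\alpha_B\eps_B$ with nonnegative coefficients, which is largest at $\alpha$. Sum over all data compatible with $\nu$.
\end{proof}

\section{Proofs of Theorems~\ref{thmA}, \ref{thmB} and \ref{thmC}}

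It remains to show that folding cannot get stuck before the extremal tree is reached.

\begin{theorem}\label{reach}
Let $T\in\mathcal T_{\trianglelefteq\pi}$, and let $g_1,\dots,g_r$ be weights on $T$. Up to isomorphism,
\begin{enumerate}
\item[(i)] a finite sequence of folds turns $(T;g_1,\dots,g_r)$ into $(T_\pi^*;g_1^*,\dots,g_r^*)$;
\item[(ii)] a finite sequence of alternating folds turns $T$ into $M_\pi$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{deg} we may assume that $T\in\mathcal T_\pi$. From now on we use only full pairings, so we stay in $\mathcal T_\pi$.

\medskip\noindent\textbf{(i)} Add a weight $g_0$ that is positive and injective on the vertices and zero on the edges. Only finitely many systems $(T;g_0,\dots,g_r)$ can be reached by folds. Choose one that maximizes
\[
\Psi=\sum_{i=0}^r\ \sum_{p,q}g_0(p)\,g_i(q)\,2^{-\dist(p,q)},
\]
and keep the same notation for it. By Lemma~\ref{twopoint}, a fold decreases none of the $r+1$ inner sums. So each of them is unchanged by every fold with a full pairing. The second part of that lemma gives $t_0(p)t_i(q)\ge0$ for all $p,q,i$. In other words, for every full pairing:
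\begin{equation}\label{star}
\begin{gathered}
\text{if }g_0(p,+)>g_0(p,-)\text{ for one point }p\text{ of }H,\\
\text{then }g_i(q,+)\ge g_i(q,-)\text{ for all points }q\text{ of }H\text{ and all }0\le i\le r.
\end{gathered}
\end{equation}

For vertices, write $x\prec y$ if $g_0(x)>g_0(y)$. Let $x\prec y$, and apply \eqref{star} to a full pairing from $x$ to $y$. We obtain three facts.
\begin{enumerate}
\item[(a)] $g_i(x)\ge g_i(y)$ for all $i$, and $d(x)\ge d(y)$. For the last inequality, note that $g_0$ is positive on $V(T)$ and zero outside $T$, so all free branches lie in $X$.
\item[(b)] If the path $xx'\cdots y'y$ has length at least $2$, then $x'\preceq y'$. Indeed, either $x'=y'$ or $\sigma x'=y'$.
\item[(c)] For such a path, $g_i(xx')\ge g_i(y'y)$ for all $i$, since these two edges are paired.
\end{enumerate}

List the vertices as $v_0\prec v_1\prec\dots\prec v_{n-1}$ and root $T$ at $v_0$. By (a), $d(v_j)=d_j$.

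We first show that a parent precedes its children. Let $u=w^-$, and take a full pairing with center $uw$, $x_1=u$ and $y_1=w$. Then $v_0$ lies in $X$, so $v_0=(p,+)$ for a vertex $p$ of $H$. As $g_0$ has its strict maximum at $v_0$, \eqref{star} applies and gives $u\prec w$.

Now let $x\prec y$ be vertices other than $v_0$. We claim that
\begin{equation}\label{parent}
x^-\preceq y^-\qquad\text{and}\qquad g_i(xx^-)\ge g_i(yy^-)\ \text{ for all }i.
\end{equation}
By the previous paragraph, $y$ is not an ancestor of $x$. If $x$ is an ancestor of $y$, then $x^-\prec x\preceq y^-$, and we apply (c) to the path from $x^-$ to $y$. Otherwise the path from $x$ to $y$ is $xx^-\cdots y^-y$, and we apply (b) and (c) to it. This proves \eqref{parent}.

By the first part of \eqref{parent}, the list $v_1,v_2,\dots$ consists of the children of $v_0$, then those of $v_1$, and so on. Thus $T=T_\pi^*$ with its standard labeling. By (a) and the second part of \eqref{parent}, each $g_i$ is nonincreasing along $v_0,v_1,\dots$ and along $e_1,e_2,\dots$. Since folds only permute vertex values and edge values, these weights are the rearrangements of the original ones.

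\medskip\noindent\textbf{(ii)} Among the trees that can be reached by alternating folds, let $T$ have the fewest matchings in total. By Lemma~\ref{match}, $\eps=\pm\alpha$ for every full pairing of $T$. We verify the condition of Proposition~\ref{exch}, using its notation.

Consider any full pairing from $x$ to $y$. For a vertex $u$ of $C$ in $T(x)$, put $j(u)=\dist(u,x)$. Since $\eps=\pm\alpha$, there is a sign $\theta$ with the following property: the free branches of $u$ and $\sigma u$ are all at $u$ if $\theta(-1)^{j(u)}=1$, and all at $\sigma u$ otherwise. We claim that
\[
\theta(-1)^{j(u)}\bigl(\rho(T(u))-\rho(T(\sigma u))\bigr)\le0 .
\]
Use induction from the leaves of $C$ upward. If $\theta(-1)^{j(u)}=1$, then $\rho(T(c))\ge\rho(T(\sigma c))$ for each paired child $c$ of $u$, and $\sigma u$ has no unpaired child. So \eqref{rho} gives $\rho(T(u))\le\rho(T(\sigma u))$. The other case is symmetric. Looking at $x$ and its children, we conclude that
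\begin{equation}\label{theta}
\theta(k-l)\ge0,\qquad\text{and}\qquad\theta\bigl(\rho(L_i)-\rho(R_j)\bigr)\ge0\ \text{ if the roots of }L_i,R_j\text{ are paired}.
\end{equation}

Any one-to-one correspondence between some of the roots of the $L_i$ and some of the roots of the $R_j$ extends to a full pairing from $x$ to $y$. If $k>l$, then $\theta=1$ for every such pairing, so $\rho(L_i)\ge\rho(R_j)$ for all $i,j$. The case $k<l$ is symmetric.

Finally let $k=l\ge1$, and order both lists by nondecreasing $\rho$. If the condition fails, then $\rho(L_1)<\rho(R_k)$ and $\rho(L_k)>\rho(R_1)$. This forces $k\ge2$. A full pairing that pairs the root of $L_1$ with that of $R_k$, and the root of $L_k$ with that of $R_1$, then contradicts \eqref{theta}. Hence $T\cong M_\pi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Apply Lemma~\ref{twopoint} to each fold in Theorem~\ref{reach}(i). This gives the inequality.

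Suppose that the additional hypotheses hold and that there is equality. Then there is equality at each fold, and the weights stay positive on the vertices. If two free branches had opposite signs, vertices $p,q$ in them would satisfy $t_1(p)t_2(q)<0$, contrary to Lemma~\ref{twopoint}. So $\eps=\pm\mathbf 1$ at each step. Each fold then produces an isomorphic tree, and $T\cong T_\pi^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
For (i), apply Corollary~\ref{lap} to each fold in Theorem~\ref{reach}(i). For (ii), apply Lemma~\ref{match} to each alternating fold in Theorem~\ref{reach}(ii). If equality holds for all $k$, then at each step $\eps=\pm\mathbf 1$ or $\eps=\pm\alpha$, respectively, so the isomorphism type never changes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
Apply Lemma~\ref{spin} along the sequence in Theorem~\ref{reach}(i) if $\psi$ is attractive, and along the one in Theorem~\ref{reach}(ii) if $\psi$ is repulsive.
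\end{proof}

\noindent\textbf{Remark.} The monotonicity of $\psi$ cannot be dropped. Take $\pi=(3,2,2,1,1,1)$, $\nu=(3,3)$, $\psi(0,0)=\psi(1,1)=1$ and $\psi(0,1)=\delta$, with $\delta>0$ small. This $\psi$ satisfies the attractive inequality. No edge of $T_\pi^*$ splits it into equal halves, so $Z_\psi(T_\pi^*,\nu)=O(\delta^2)$. The other tree in $\mathcal T_\pi$ has such an edge, and its value is at least $2\delta$.

\section{Applications of the Main Theorems}

We begin with subtrees. The case $r=1$ of the next result is due to Andriantiana, Wagner and Wang \cite{AWW}, and summing it over $k_1$ gives the inequalities of \cite{ZZGW}.

\begin{corollary}
Let $1\le k_1<\dots<k_r\le n$. In $\mathcal T_{\trianglelefteq\pi}$, the tree $T_\pi^*$ has the largest number of chains of subtrees $S_1\subset\dots\subset S_r$ in which $S_j$ has $k_j$ vertices.
\end{corollary}

\begin{proof}
Encode a chain of vertex sets $S_1\subset\dots\subset S_r$ by $\chi(v)=|\{j:v\in S_j\}|$. Prescribing the sizes $k_j$ is the same as prescribing $\nu$. For $t\ge1$ the interaction $\psi(a,b)=t^{\min\{a,b\}}$ is attractive. It gives the chain the weight $t^{e(S_1)+\dots+e(S_r)}$, where $e(S)$ is the number of edges inside $S$. We have $e(S_j)\le k_j-1$, with equality exactly when $S_j$ is a subtree. Divide the inequality of Theorem~\ref{thmC} by $t^{\sum_j(k_j-1)}$ and let $t\to\infty$.
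\end{proof}

\begin{corollary}\label{indep}
If $T\in\mathcal T_{\trianglelefteq\pi}$, then $i(T,k)\le i(M_\pi,k)$ for every $k$.
\end{corollary}

\begin{proof}
The interaction $\psi(a,b)=\max\{a,b\}$ on $\{0,1\}^2$ is repulsive, and $Z_\psi(T,(k,n-k))=i(T,k)$.
\end{proof}

For $2\le\Delta\le n-1$, let $\pi_\Delta$ be the tree degree sequence $(\Delta,\dots,\Delta,t,1,\dots,1)$ of length $n$, where $1\le t<\Delta$. The next result solves Problem~\ref{prob}. It also refines the theorems of \cite{HW1,HW2} to each size separately.

\begin{corollary}
If $T$ has $n$ vertices and maximum degree at most $\Delta$, then for every $k$,
\[
c_k(T)\ge c_k(T^*_{\pi_\Delta}),\qquad m(T,k)\ge m(M_{\pi_\Delta},k),\qquad i(T,k)\le i(M_{\pi_\Delta},k).
\]
In Mohar's order, $T^*_{\pi_\Delta}$ is the only minimal tree with $n$ vertices and maximum degree $\Delta$.
\end{corollary}

\begin{proof}
The sum of the $j$ largest degrees of $T$ is at most $\min\{j\Delta,\ n-2+j\}$, which is the corresponding sum for $\pi_\Delta$. So $T\in\mathcal T_{\trianglelefteq\pi_\Delta}$. Apply Theorem~\ref{thmB} and Corollary~\ref{indep}.
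\end{proof}

We turn to distances. For independent uniformly chosen vertices, the greedy tree maximizes the whole joint distribution function of their mutual distances.

\begin{corollary}
Let $D_{ij}\ge0$ for $1\le i<j\le r$. In $\mathcal T_{\trianglelefteq\pi}$, the tree $T_\pi^*$ has the largest number of vertex tuples $(u_1,\dots,u_r)$ with $\dist(u_i,u_j)\le D_{ij}$ for all $i<j$. In particular, it receives the largest number of $1$-Lipschitz maps from every finite metric space.
\end{corollary}

\begin{proof}
In Theorem~\ref{thmA}, let each $g_i$ be the indicator of $V(T)$ and let $K_{ij}$ be the indicator of $[0,D_{ij}]$.
\end{proof}

The case $r=2$ gives the known inequalities for the Wiener index and its variants \cite{SWW,WWZ,Wang,ZXXP}. If instead $r=2$ and $T$ is a large ball in a regular tree, which is its own greedy tree, then Theorem~\ref{thmA} gives the rearrangement inequality of Pruss \cite{Pruss}.

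\begin{corollary}
Let $K$ be nonnegative and nonincreasing on the positive integers, and let $A_K(T)$ be the matrix with zero diagonal and entries $K(\dist(u,v))$ for distinct vertices $u,v$. In $\mathcal T_{\trianglelefteq\pi}$, the tree $T_\pi^*$ maximizes the largest eigenvalue of $A_K(T)$, the trace of $\exp A_K(T)$, and $\tr L(T)^k$ for every $k\ge1$.
\end{corollary}

\begin{proof}
The entries of $A=A_K(T)+K(1)I$ are a nonincreasing function of the distance. Expanded over cyclic sequences of $k$ vertices, $\tr A^k$ is a sum of the form $\Phi$ for $k\ge2$, and it is constant for $k\le1$. So $T_\pi^*$ maximizes each of these traces. The largest eigenvalue of $A$ is $\lim_k(\tr A^{2k})^{1/(2k)}$, and $\tr\exp A=\sum_k\tr A^k/k!$. This gives the first two statements.

Since $T$ is bipartite, $L(T)$ is similar to $NN^{\top}$, where $N$ is the vertex--edge incidence matrix. Thus $\tr L(T)^k$ counts the cyclic sequences of $2k$ points, alternately vertices and edges, in which consecutive points are at distance at most $1/2$. This is again of the form $\Phi$.
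\end{proof}

This contains the inequalities of \cite{BL,Zhang} for the adjacency and Laplacian spectral radii. It applies equally to the reciprocal distance matrix and to the adjacency matrix of every power of $T$.

Finally, suppose that the degrees are prescribed in each class of the bipartition. Color $T$ properly in black and white. List the black vertices as $b_0,b_1,\dots$ and the white ones as $w_1,w_2,\dots$, each by nonincreasing degree. Form $T^\dagger$ by giving $w_1,w_2,\dots$ in order as children to $b_0,b_1,\dots$, and giving $b_1,b_2,\dots$ in order as children to $w_1,w_2,\dots$. Here $b_0$ receives $d(b_0)$ children and every other vertex $v$ receives $d(v)-1$. The graph $T^\dagger$ depends only on the degrees in the two classes. Let $\hom(F,T)$ be the number of homomorphisms from a graph $F$ to $T$.

\begin{corollary}
The graph $T^\dagger$ is a tree, and $\hom(F,T)\le\hom(F,T^\dagger)$ for every simple graph $F$.
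\end{corollary}

\begin{proof}
Use only full pairings whose center is a vertex. Paired vertices then have the same color, so the folds preserve the degrees in each class.

Let $V(F)=\{1,\dots,r\}$. Then $\hom(F,T)$ is the sum $\Phi$ in which each $g_i$ is the indicator of $V(T)$, $K_{ij}$ is the indicator of $\{1\}$ for $ij\in E(F)$, and $K_{ij}=1$ otherwise. The proof of the inequality in Lemma~\ref{twopoint} used monotonicity only to obtain $b_{ij}\ge0$. Here only tuples of vertices contribute, and no vertex of $H^+$ is adjacent to a vertex of $H^-$. So $b_{ij}\ge0$ still holds, and these folds do not decrease $\hom(F,T)$.

Now maximize $\Psi$ as in the proof of Theorem~\ref{reach}(i), with the single weight $g_0$ and using only these folds. Then \eqref{star} holds for full pairings centered at a vertex. Hence (a) and (b) hold when $x$ and $y$ have the same color. Root the tree at the first black vertex.

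If $u$ is the grandparent of $w$, take a full pairing with center $w^-$, $x_1=u$ and $y_1=w$. The root is some $(p,+)$, and $(p,-)$ is black or lies outside the tree. So \eqref{star} gives $u\prec w$. Thus every vertex precedes its descendants of the same color.

Let $x\prec y$ be non-root vertices of the same color. Then $y$ is not an ancestor of $x$. If $x$ is an ancestor of $y$, then $x^-$ is an ancestor of $y^-$, and so $x^-\prec y^-$. Otherwise $x^-\preceq y^-$ by (b). The parent map is therefore monotone on each class. The degrees are nonincreasing on each class by (a), so the tree is $T^\dagger$.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{And} E.~O.~D. Andriantiana, Energy, Hosoya index and Merrifield--Simmons index of trees with prescribed degree sequence, \emph{Discrete Appl. Math.} 161 (2013), 724--741.

\bibitem{ARW} E.~O.~D. Andriantiana, V. Razanajatovo Misanantenaina and S. Wagner, Extremal trees with fixed degree sequence, \emph{Electron. J. Combin.} 28(1) (2021), P1.1.

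\bibitem{AW} E.~O.~D. Andriantiana and S. Wagner, Spectral moments of trees with given degree sequence, \emph{Linear Algebra Appl.} 439 (2013), 3980--4002.

\bibitem{AWW} E.~O.~D. Andriantiana, S. Wagner and H. Wang, Greedy trees, subtrees and antichains, \emph{Electron. J. Combin.} 20(3) (2013), P28.

\bibitem{BT} A. Baernstein II and B.~A. Taylor, Spherical rearrangements, subharmonic functions, and $*$-functions in $n$-space, \emph{Duke Math. J.} 43 (1976), 245--268.

\bibitem{BL} T. B\i y\i ko\u glu and J. Leydold, Graphs with given degree sequence and maximal spectral radius, \emph{Electron. J. Combin.} 15 (2008), R119.

\bibitem{BLL} H.~J. Brascamp, E.~H. Lieb and J.~M. Luttinger, A general rearrangement inequality for multiple integrals, \emph{J. Funct. Anal.} 17 (1974), 227--237.

\bibitem{BS} A. Burchard and M. Schmuckenschl\"ager, Comparison theorems for exit times, \emph{Geom. Funct. Anal.} 11 (2001), 651--692.

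\bibitem{Csi} P. Csikv\'ari, On a poset of trees, \emph{Combinatorica} 30 (2010), 125--137.

\bibitem{Gin} J. Ginibre, General formulation of Griffiths' inequalities, \emph{Comm. Math. Phys.} 16 (1970), 310--328.

\bibitem{HW1} C. Heuberger and S. Wagner, Maximizing the number of independent subsets over trees with bounded degree, \emph{J. Graph Theory} 58 (2008), 49--68.

\bibitem{HW2} C. Heuberger and S. Wagner, Chemical trees minimizing energy and Hosoya index, \emph{J. Math. Chem.} 46 (2009), 214--230.

\bibitem{JYZ} Y.-L. Jin, Y.-N. Yeh and X.-D. Zhang, Laplacian coefficient, matching polynomial and incidence energy of trees with described maximum degree, arXiv:1512.01333.

\bibitem{Kra} C. Krattenthaler, Combinatorial proof of the log-concavity of the sequence of matching numbers, \emph{J. Combin. Theory Ser. A} 74 (1996), 351--354.

\bibitem{MO} A.~W. Marshall and I. Olkin, \emph{Inequalities: Theory of Majorization and Its Applications}, Academic Press, 1979.

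\bibitem{Mohar} B. Mohar, On the Laplacian coefficients of acyclic graphs, \emph{Linear Algebra Appl.} 422 (2007), 736--741.

\bibitem{Pruss} A.~R. Pruss, Discrete convolution-rearrangement inequalities and the Faber--Krahn inequality on regular trees, \emph{Duke Math. J.} 91 (1998), 463--514.

\bibitem{SWW} N. Schmuck, S. Wagner and H. Wang, Greedy trees, caterpillars, and Wiener-type graph invariants, \emph{MATCH Commun. Math. Comput. Chem.} 68 (2012), 273--292.

\bibitem{WWZ} S. Wagner, H. Wang and X.-D. Zhang, Distance-based graph invariants of trees and the Harary index, \emph{Filomat} 27 (2013), 41--50.

\bibitem{Wang} H. Wang, The extremal values of the Wiener index of a tree with given degree sequence, \emph{Discrete Appl. Math.} 156 (2008), 2647--2654.

\bibitem{Zhang} X.-D. Zhang, The Laplacian spectral radii of trees with degree sequences, \emph{Discrete Math.} 308 (2008), 3143--3150.

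\bibitem{ZXXP} X.-D. Zhang, Q.-Y. Xiang, L.-Q. Xu and R.-Y. Pan, The Wiener index of trees with given degree sequences, \emph{MATCH Commun. Math. Comput. Chem.} 60 (2008), 623--644.

\bibitem{ZZGW} X.-M. Zhang, X.-D. Zhang, D. Gray and H. Wang, The number of subtrees of trees with given degree sequence, \emph{J. Graph Theory} 73 (2013), 280--295; arXiv:1209.0275.

\bibitem{ZG} B. Zhou and I. Gutman, A connection between ordinary and Laplacian spectra of bipartite graphs, \emph{Linear Multilinear Algebra} 56 (2008), 305--310.
\end{thebibliography}

\end{document}
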